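\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that continuously homogeneous hereditarily
indecomposable continua are tree-like}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuum is continuously homogeneous if its continuous self-surjections
can carry any point to any other. We give a short elementary proof of the
theorem of Boro\'nski, Prier, Smith and Sturm that a hereditarily
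indecomposable continuum with this property is tree-like. The main tools are
the Baire category theorem and the fixed point property of trees. It also
follows that a hereditarily indecomposable continuum which is not tree-like
has $2^{\aleph_0}$ orbits under its homeomorphism group.
\end{abstract}

\section{Introduction}

By a \emph{continuum} we mean a nonempty compact connected metric space, and
by a \emph{map} a continuous function. For a point $x$ of a continuum $X$ put
\[
\mathcal O(x)=\{f(x): f \text{ is a map of } X \text{ onto } X\}.
\]
We call $X$ \emph{continuously homogeneous} if $\mathcal O(x)=X$ for all $x$.
It is \emph{hereditarily indecomposable} if, of any two subcontinua that meet,
one contains the other. It is \emph{tree-like} if for every $\epsilon>0$ it
admits an \emph{$\epsilon$-map} (one whose fibers have diameter less than
$\epsilon$) into a finite tree. The following problem is due to Lewis; see
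\cite[Question 1]{BPSS}.

\begin{question}\label{lewis}
Is every continuously homogeneous hereditarily indecomposable continuum
homogeneous?
\end{question}

The main theorem of Boro\'nski, Prier, Smith and Sturm \cite{BPSS} restricts
the possible counterexamples, and our purpose is to give it a short proof.

\begin{theorem}\label{main}
Every continuously homogeneous hereditarily indecomposable continuum is
tree-like.
\end{theorem}

For homogeneous continua this is a theorem of Rogers \cite{Rogers82}, who
combined universal covers with the Effros theorem \cite{Effros}; finite
dimensions greater than one had been excluded by Bing \cite{Bing}. For
continuous surjections, the pseudo-circle and the pseudo-solenoids were
excluded by Sturm \cite{Sturm}. The argument in \cite{BPSS} develops that of
Kuperberg and Gammon \cite{KG}. It compactifies a component of an infinite
cyclic cover, shows that the result is indecomposable, and follows its
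composants under lifted surjections. Along the way it uses theorems of Rogers
on covers, of Lelek on confluent maps and cohomology, and of Krasinkiewicz on
essential maps. More recently, Boro\'nski \cite{Boronski} proved that in the
pseudo-circle and the pseudo-solenoids each set $\mathcal O(x)$ is of the
first category. He uses the Bellamy--Lewis theorem and measures the growth of
lifted subcontinua along a Whitney map.

Our criterion, Lemma \ref{criterion}, is a category statement of the same
kind, and it applies to all hereditarily indecomposable continua that are not
tree-like. We take a minimal closed set $Z$ on which some map into a graph
does not lift to the covering tree. If $\mathcal O(x)\cap Z$ were of the
second category in $Z$, then a lift on a small piece of $Z$ could be glued to
a lift on the rest. No compactifications, composants or cohomology are
involved, and beyond textbook facts the proof is self-contained. We use graphs
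in place of the circle because, in general, a curve that is not tree-like need
not map essentially onto the circle \cite{CC}.

Several of the ideas are older. Testing tree-likeness by maps into graphs is
due to Case and Chamberlin \cite{CC}, and playing uniformly close maps against
hereditary indecomposability in a universal cover goes back to Rogers
\cite{Rogers82}. Splitting a space of maps into countably many small families
is the usual first step towards the Effros theorem; compare \cite{CM}. The
limit argument in Lemma \ref{close} is modelled on the usual proof of Cook's
theorem \cite{Cook} that maps of continua onto hereditarily indecomposable
continua are confluent.

\section{Covering trees and hereditarily indecomposable continua}

All metrics are denoted by $d$, and spaces of maps carry the supremum metric.
If $\mathcal F$ is a family of maps, then
$\mathcal Fx=\{f(x):f\in\mathcal F\}$. We use the following standard facts
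about a continuum $X$; see \cite[Chapters V and VI]{HW} for the first and
\cite[Chapters IV and V]{Nadler} for the others.
\begin{itemize}
\item (Alexandroff) If every map from a closed subset of $X$ into
$\mathbb S^1$ extends over $X$, then $\dim X\le1$. If $\dim X\le 1$, then for
every $\epsilon>0$ there is an $\epsilon$-map of $X$ into a graph.
\item The subcontinua of $X$ form a compact space in the Hausdorff metric.
\item (Boundary Bumping Theorem) If $W\subsetneq X$ is open and nonempty, then
every component of $\cl(W)$ meets $X\setminus W$.
\item (Cut Wire Theorem) If $P,Q$ are closed subsets of a compact set
$E\subset X$ and no component of $E$ meets both, then some clopen subset of
$E$ contains $P$ and misses $Q$.
\end{itemize}

A \emph{graph} $G$ is a finite connected simplicial complex of dimension at
most one. Let $\tau:T\to G$ be its universal cover, so that $T$ is a locally
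finite tree, and give $G$ and $T$ the path metrics in which all edges have
length $1$. The group $\Gamma$ of deck transformations acts on $T$ by
isometries. Since paths lift and every simple closed curve in $G$ has length
at least $3$, for $t,t'\in T$ we have
\begin{gather}
d(\tau t,\tau t')=\min_{\sigma\in\Gamma}d(\sigma t,t'),\label{quot}\\
d(\sigma t,\sigma' t)\ge3\quad\text{for distinct }\sigma,\sigma'\in\Gamma.
\label{sep}
\end{gather}
Each subcontinuum of $T$ is a finite tree or a point, so it is an absolute
retract and has the fixed point property.

A \emph{lift} of a map $\varphi$ into $G$ is a map $h$ into $T$ with
$\tau h=\varphi$. As $T$ is contractible, $\varphi$ has a lift if and only if
it is homotopic to a constant. A map $\varphi:Z\to G$ is \emph{irreducibly
essential} if it has no lift, while its restriction to each proper closed
subset of $Z$ has one. In that case $Z\neq\emptyset$. Our first lemma is
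classical in substance (cf.\ \cite{CC}).

\begin{lemma}\label{essential}
If a continuum $X$ is not tree-like, then some closed set $Z\subset X$ admits
an irreducibly essential map into a graph.
\end{lemma}

\begin{proof}
Suppose that all maps from closed subsets of $X$ into graphs have lifts. Then
a map from a closed subset into $\mathbb S^1$ lifts to $\mathbb R$, and so
extends over $X$ by the Tietze theorem. Hence $\dim X\le1$, and for every
$\epsilon>0$ there is an $\epsilon$-map of $X$ into a graph. Its lift is an
$\epsilon$-map into a finite tree. Thus $X$ is tree-like, a contradiction.

So some map $\varphi:F\to G$, with $F\subset X$ closed, has no lift. Since $G$
is an ANR, if $\varphi$ is homotopic to a constant on a closed subset of $F$,
then it is so on a neighborhood of that subset in $F$. By compactness, the
family of closed sets on which $\varphi$ has no lift is therefore closed under
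intersections of chains. Zorn's lemma gives a minimal member $Z$.
\end{proof}

The next lemma is the only place where hereditary indecomposability is used.

\begin{lemma}\label{close}
Let $X$ be a hereditarily indecomposable continuum, $x\in X$, $\delta>0$, and
let $\mathcal F$ be a family of maps of $X$ onto $X$ with
$\operatorname{diam}\mathcal F\le\delta$. Suppose that $A$ is a proper
subcontinuum of $X$ and $h:A\to T$ is a map such that
\begin{equation}\label{small}
d(u,v)\le\delta\quad\Longrightarrow\quad d(\tau h(u),\tau h(v))<1
\end{equation}
for all $u,v\in A$. Then $d(h(a),h(b))\le1$ for all
$a,b\in A\cap\cl(\mathcal Fx)$.
\end{lemma}

\begin{proof}
Since $K=h(A)$ is an absolute retract, $h$ extends to a map $h:X\to K$. The
pairs $(u,v)\in X\times X$ that violate \eqref{small} form a compact set
missing $A\times A$. Hence there is an open set $U$ with
$A\subset U\subsetneq X$ such that \eqref{small} holds for all
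$u,v\in\cl(U)$.

Choose $f_n,g_n\in\mathcal F$ with $f_n(x),g_n(x)\in U$, $f_n(x)\to a$ and
$g_n(x)\to b$. The open set $W_n=f_n^{-1}(U)\cap g_n^{-1}(U)$ contains $x$,
and $W_n\ne X$ because $f_n$ is onto. Let $B_n$ be the component of $x$ in
$\cl(W_n)$. Both $f_n(B_n)$ and $g_n(B_n)$ lie in $\cl(U)$, and by the
Boundary Bumping Theorem one of them meets $X\setminus U$. By symmetry, and
after passing to a subsequence, we may assume that the continua $f_n(B_n)$ all
meet $X\setminus U$ and converge to a continuum $L$. Then $L$ contains $a$ and
a point outside $A$, so $A\subset L$ by hereditary indecomposability.
Consequently
\begin{equation}\label{fill}
hf_n(B_n)\longrightarrow h(L)=K\quad\text{in the Hausdorff metric.}
\end{equation}

For each $y\in B_n$ we have $d(f_n(y),g_n(y))\le\delta$, so \eqref{small} and
\eqref{quot} give a $\sigma\in\Gamma$ with $d(\sigma hf_n(y),hg_n(y))<1$. This
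$\sigma$ is unique by \eqref{sep}, and it also serves for all points of $B_n$
near $y$. As $B_n$ is connected, a single $\sigma_n\in\Gamma$ satisfies
\begin{equation}\label{follow}
d(\sigma_nhf_n(y),hg_n(y))<1\quad\text{for all }y\in B_n.
\end{equation}

We claim that $\sigma_n=\id$ for large $n$. Let $r:T\to K$ be the nearest
point retraction, and let $t_n$ be a fixed point of $r\sigma_n|K:K\to K$. By
\eqref{fill}, for large $n$ there is a $y_n\in B_n$ with
$d(t_n,hf_n(y_n))<1$. Since $hg_n(y_n)\in K$, it follows from \eqref{follow}
that
\[
d(\sigma_nt_n,t_n)=\dist(\sigma_nt_n,K)\le d(\sigma_nt_n,hg_n(y_n))<2,
\]
and \eqref{sep} proves the claim. Now put $y=x$ in \eqref{follow} and let
$n\to\infty$.
\end{proof}

\section{Category Criterion}

Lemma \ref{close} provides the compatibility needed to glue two lifts
together.

\begin{lemma}[Category Criterion]\label{criterion}
Let $Z$ be a closed subset of a hereditarily indecomposable continuum $X$, and
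let $\varphi:Z\to G$ be an irreducibly essential map into a graph. Then for
every $x\in X$ the set $\mathcal O(x)\cap Z$ is of the first category in $Z$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $d(\varphi(u),\varphi(v))<1$ whenever $u,v\in Z$ and
$d(u,v)\le\delta$. The space of maps of $X$ onto $X$ is separable, so it is a
countable union of families $\mathcal F$ of diameter at most $\delta$. It
suffices to show, for each of them, that $Z\cap\cl(\mathcal Fx)$ has empty
interior in $Z$.

Suppose instead that $\cl(\mathcal Fx)$ contains a nonempty relatively open
subset $V$ of $Z$. After shrinking $V$, we may assume that $\varphi|\cl(V)$
has a lift $s$ whose image has diameter less than $1$. On the proper closed
subset $E=Z\setminus V$ the map $\varphi$ has a lift $h$. For each point $a$
of the overlap $P=E\cap\cl(V)$, let $\sigma_a\in\Gamma$ be determined by
$\sigma_ah(a)=s(a)$. For $a,b\in P$ we have
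\[
d(\sigma_ah(b),\sigma_bh(b))\le d(h(b),h(a))+d(s(a),s(b)),
\]
so, by \eqref{sep}, $\sigma_a=\sigma_b$ whenever $d(h(a),h(b))\le1$. This
condition holds when $a$ and $b$ are close, by continuity. It also holds when
$a$ and $b$ lie in the same component $A$ of $E$, by Lemma \ref{close}:
indeed $A\neq X$, the map $h|A$ satisfies \eqref{small} by the choice of
$\delta$, and $P\subset\cl(\mathcal Fx)$.

Thus the sets $P_\sigma=\{a\in P:\sigma_a=\sigma\}$ are compact, only finitely
many are nonempty, and no component of $E$ meets two of them. Repeated use of
the Cut Wire Theorem partitions $E$ into clopen sets
$E_\sigma\supset P_\sigma$, $\sigma\in\Gamma$, only finitely many of which are
nonempty. The maps $\sigma h|E_\sigma$ and $s$ agree on
$E_\sigma\cap\cl(V)=P_\sigma$. Together they form a lift of $\varphi$ on all
of $Z$, which is a contradiction.
\end{proof}

\begin{proof}(of Theorem \ref{main})
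Let $X$ be a hereditarily indecomposable continuum that is not tree-like, and
let $x\in X$. Take $Z$ from Lemma \ref{essential}. By Lemma \ref{criterion}
and the Baire category theorem, some point of $Z$ lies outside
$\mathcal O(x)$. Hence $X$ is not continuously homogeneous.
\end{proof}

We close with a consequence for orbits of the homeomorphism group. There are
uncountably many of them for the pseudo-circle, by Kennedy and Rogers
\cite{KR}, and for hereditarily indecomposable continua of dimension greater
than one, by Rogers \cite{Rogers85}. Boro\'nski \cite{Boronski} obtained the
following statement for the pseudo-circle and the pseudo-solenoids. Given
Lemma \ref{criterion}, his deduction \cite[Section 5]{Boronski} works in
general.

\begin{corollary}\label{orbits}
A hereditarily indecomposable continuum $X$ that is not tree-like contains a
Cantor set $C$ such that $y\notin\mathcal O(x)$ for all distinct $x,y\in C$.
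In particular, $\operatorname{Homeo}(X)$ has $2^{\aleph_0}$ orbits.
\end{corollary}

\begin{proof}
Take $Z$ from Lemma \ref{essential}. Since $z\in\mathcal O(z)$ for all $z$,
Lemma \ref{criterion} shows that $Z$ has no isolated points. The maps of $X$
onto $X$ form a Polish space, so $R=\{(x,y)\in Z^2:y\in\mathcal O(x)\}$ is
analytic and has the Baire property \cite[21.6]{Kechris}. Its vertical
sections are of the first category in $Z$, so $R$ is of the first category in
$Z^2$ by the Kuratowski--Ulam theorem \cite[8.41]{Kechris}. Mycielski's
theorem \cite[19.1]{Kechris} now gives a Cantor set $C\subset Z$ with
$(x,y)\notin R$ for all distinct $x,y\in C$.
\end{proof}

Corollary \ref{orbits} answers the two questions on the number of orbits at
the end of \cite{BPSS} for all continua that are not tree-like. Like Question
\ref{lewis}, they are thereby reduced to the tree-like case.

\begin{thebibliography}{99}

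\bibitem{Bing} R. H. Bing, \emph{Higher-dimensional hereditarily
indecomposable continua}, Trans. Amer. Math. Soc. 71 (1951), 267--273.

\bibitem{Boronski} J. P. Boro\'nski, \emph{Orbits of the pseudo-circle
revisited}, arXiv:2612.07300 (2026).

\bibitem{BPSS} J. P. Boro\'nski, D. R. Prier, M. Smith and F. Sturm,
\emph{Continuously homogeneous hereditarily indecomposable continua are
tree-like}, arXiv:2606.25563 (2026).

\bibitem{CC} J. H. Case and R. E. Chamberlin, \emph{Characterizations of
tree-like continua}, Pacific J. Math. 10 (1960), 73--84.

\bibitem{CM} J. J. Charatonik and T. Ma\'ckowiak, \emph{Around Effros'
theorem}, Trans. Amer. Math. Soc. 298 (1986), 579--602.

\bibitem{Cook} H. Cook, \emph{Continua which admit only the identity mapping
onto non-degenerate subcontinua}, Fund. Math. 60 (1967), 241--249.

\bibitem{Effros} E. G. Effros, \emph{Transformation groups and
$C^*$-algebras}, Ann. of Math. (2) 81 (1965), 38--55.

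\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton
University Press, 1941.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KR} J. Kennedy and J. T. Rogers, Jr., \emph{Orbits of the
pseudocircle}, Trans. Amer. Math. Soc. 296 (1986), 327--340.

\bibitem{KG} K. Kuperberg and K. Gammon, \emph{A short proof of nonhomogeneity
of the pseudo-circle}, Proc. Amer. Math. Soc. 137 (2009), 1149--1152.

\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory. An Introduction},
Marcel Dekker, 1992.

\bibitem{Rogers82} J. T. Rogers, Jr., \emph{Homogeneous hereditarily
indecomposable continua are tree-like}, Houston J. Math. 8 (1982), 421--428.

\bibitem{Rogers85} J. T. Rogers, Jr., \emph{Orbits of higher-dimensional
hereditarily indecomposable continua}, Proc. Amer. Math. Soc. 95 (1985),
483--486.

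\bibitem{Sturm} F. Sturm, \emph{Pseudo-solenoids are not continuously
homogeneous}, Topology Appl. 171 (2014), 71--86.

\end{thebibliography}
\end{document}
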